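\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Liouville and Regularity Theorems for the Axially-symmetric Navier-Stokes Equations with a Critical Radial Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v=v^re_r+v^\theta e_\theta+v^ze_z$ be an axially-symmetric solution of the Navier-Stokes equations in $\R^3$. Lei and Zhang proved regularity and a Liouville theorem when the whole velocity lies in $L^\infty_tBMO^{-1}$. We prove that a finite-energy suitable weak solution is regular as soon as the single component $v^re_r$ lies in this space. In particular $r|v^r|\le C$ implies regularity for every constant $C$. In the Liouville theorem, the critical bound on $v^z$ is replaced by decay at an arbitrarily slow algebraic rate. The main estimate needs no symmetry: a bound of any size on two components of a finite-energy strong solution in $L^\infty_tBMO^{-1}$ controls the scaled energy of all three.
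\end{abstract}

\section{Introduction}

We consider the Navier-Stokes equations in $\R^3$,
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v,\qquad \dv v=0 .
\end{equation}
We write $x=(x_h,x_3)$, $z=x_3$, $r=|x_h|$ and $v=(v_h,v_3)$. A solution is axially-symmetric if
\[
v=v^re_r+v^\theta e_\theta+v^ze_z
\]
in the cylindrical frame, with coefficients depending only on $(r,z,t)$. In that case $v_h=v^re_r+v^\theta e_\theta$, and $\Gamma=rv^\theta$ solves
\begin{equation}\label{Gamma}
\partial_t\Gamma+b\cdot\nabla\Gamma+\frac2r\partial_r\Gamma=\Delta\Gamma,
\qquad b=v^re_r+v^ze_z .
\end{equation}
The maximum principle for \eqref{Gamma} gives a scaling invariant bound on $v^\theta$. No such bound is known for $b$.

Chen, Strain, Tsai and Yau \cite{CSTY} and Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved regularity when $r|v|\le C$. Lei and Zhang \cite{LZ} showed that $\Gamma$ is H\"older continuous at the axis for a large critical class of drifts $b$. They deduced regularity, and a Liouville theorem for ancient solutions, when $v$ has a stream function in $L^\infty_tBMO$. Regularity was later obtained for bounded scaled energy and for $v\in L^\infty_t\dot B^{-1}_{\infty,\infty}$ \cite{S20,SZ}, and under conditions that are supercritical by a power of a double logarithm \cite{Pan16,S22,CTZ}. All of these hypotheses restrict $v^z$.

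It is the radial velocity, however, that carries swirl towards the axis. Serrin type conditions on $v^r$ go back to Neustupa and Pokorn\'y \cite{NP}. Pan \cite{Pan17} and Z.~Zhang \cite{ZZ} proved regularity when $rv^r\ge-C$, but only for $C\le1$ and $C<2$ respectively. Q.~S.~Zhang \cite{Z26} recently allowed any constant in the temporal condition $v^r\ge-C/\sqrt{T-t}$. As far as we know, regularity under $r|v^r|\le C$ has remained open for large $C$.

In this paper we work under the assumption
\begin{equation}\label{rad}
\operatorname*{ess\,sup}_t\|v^re_r(\cdot,t)\|_{BMO^{-1}}<\infty .
\end{equation}
Here $BMO^{-1}$ is the space of Koch and Tataru \cite{KT}, consisting of divergences of $BMO$ fields. Splitting the kernel of $\nabla\Delta^{-1}$ into its near and far parts gives the familiar inequality
\begin{equation}\label{Morrey}
\|f\|_{BMO^{-1}}\le C\sup_{x,R}R^{-2}\int_{B(x,R)}|f| .
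\end{equation}
Thus \eqref{rad} holds if $r|v^r|\le C$, or if $v^r\in L^\infty_tL^{3,\infty}$.

Incompressibility alone does not turn \eqref{rad} into a bound on $v^z$. To see this, take $rv^r=-\partial_z\psi$ and $rv^z=\partial_r\psi$ with $\psi=\Lambda r^2\Psi(r^2,z/\Lambda)$, $\Psi\in C_c^\infty$. Then $r|v^r|$ is bounded uniformly in $\Lambda$, while $v^z$ is a jet of width $1$, length $\Lambda$ and speed $\Lambda$. Our first theorem says that the equations do not produce such jets. By a strong solution on $[0,T)$ we mean a mild solution in $L^\infty(0,T';L^2\cap L^\infty)$ for all $T'<T$.

\begin{thm}\label{main}
Let $v$ be a strong solution of \eqref{NS} on $[0,T)$, not necessarily symmetric, with initial value $v_0$. Put $N=\|v_0\|_{L^2}\|v_0\|_{L^\infty}^{1/2}$ and suppose that $\|v_h(\cdot,t)\|_{BMO^{-1}}\le M$ for $0<t<T$. Then, with $K(M)$ depending only on $M$,
\begin{equation}\label{typeI}
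\|v(\cdot,t)\|_{\dot B^{-1}_{\infty,\infty}}
+\sup_{x,R}\frac1R\int_{B(x,R)}|v(\cdot,t)|^2\le K(M)(1+N)^3,\qquad 0<t<T.
\end{equation}
If $v$ is also axially-symmetric, there are $C,\alpha>0$, depending only on $M$ and $N$, such that
\[
|\Gamma(x,t)|\le C\big(r/\sqrt t\,\big)^\alpha\qquad\text{for } r\le\sqrt t/4 .
\]
\end{thm}

The H\"older estimate of \cite{LZ} is a local result about the linear equation \eqref{Gamma}. Theorem \ref{main} is global, and it uses the momentum equation to derive the hypothesis of that result. Suppose that the critical norm $\Lambda$ of $v_3$ is very large. We first prove a local energy estimate, uniform in $\Lambda$, in boxes of aspect ratio $\Lambda$. We then divide $v_3$ and $x_3$ by $\Lambda$ and let $\Lambda\to\infty$. The pressure disappears, and $v_3/\Lambda$ converges to a solution of a scalar equation. Since $v_h$ converges only as a distribution, this equation contains an unknown Reynolds stress. The local energy identity shows that the stress is dissipative. Finitely many steps of Moser's iteration then force the limit to vanish, which contradicts the choice of $\Lambda$.

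Several of the tools are borrowed. Integration by parts against a $BMO$ potential, combined with the John-Nirenberg inequality, is taken from \cite{LZ}, where it is credited to Friedlander and Vicol and to Seregin, Silvestre, \v Sver\'ak and Zlato\v s. Seregin and Zhou \cite{SZ} bounded scaled energies by interpolating between $\dot B^{-1}_{\infty,\infty}$ and $\dot H^1$. We prove such interpolation inequalities by Hedberg's method \cite{H}, and we renormalize in the manner of DiPerna and Lions \cite{DL}. The anisotropic scaling is that of boundary layer theory. Constantin, Ignatova and Vicol \cite{CIV} have used anisotropic limits to prove regularity under prescribed Type II bounds.

The method has two applications. The first concerns the conjecture of \cite{KNSS} that bounded mild ancient solutions are constant. Fix an even mollifier $\eta(x)=\zeta(x_h)\zeta_3(x_3)\ge0$, supported in $B(0,1)$, whose two factors have integral one. Put $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$. For $\beta>0$ we use the norm
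\[
\|f\|_{\dot B^{-\beta}_{\infty,\infty}}=\sup_{\rho>0}\rho^\beta\|\eta_\rho*f\|_{L^\infty},
\]
which is equivalent to the usual one.

\begin{thm}\label{Liouville}
Let $v$ be a bounded, axially-symmetric weak solution of \eqref{NS} in $\R^3\times(-\infty,0)$. Suppose that \eqref{rad} holds and that $v^z\in L^\infty_t\dot B^{-\beta}_{\infty,\infty}$ for some $0<\beta\le1$. Suppose also that either

{\rm(a)} $\Gamma$ is bounded, or

{\rm(b)} $v^\theta e_\theta\in L^\infty_tBMO^{-1}$ and $\beta>2/3$.

\noindent Then $v\equiv0$.
\end{thm}

\begin{rem}
The Liouville theorem of \cite{LZ} assumes that $\Gamma$ is bounded and that the stream function is in $L^\infty_tBMO$. Then $v\in L^\infty_tBMO^{-1}$, and reflection in a plane through the axis shows the same for $v^re_r$ and $v^\theta e_\theta$ separately. So that theorem is contained in case (a) with $\beta=1$, and case (b) shows that its assumption on $\Gamma$ can be dropped.

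For $\beta<1$ our condition on $v^z$ is supercritical by a power. Case (a) applies if $|v^z|\le Cr^{-\beta}$ for some $\beta>0$, or if $v^z\in L^\infty_tL^q$ for some $q<\infty$. We do not reach $\beta=0$.
\end{rem}

In the second application nothing is assumed about $v^z$ or $v^\theta$.

\begin{thm}\label{regular}
Let $v$ be an axially-symmetric, suitable Leray-Hopf solution of \eqref{NS} in $\R^3\times[0,T]$ which satisfies \eqref{rad}. Then $v$ is smooth in $\R^3\times(0,T]$. This holds in particular if $r|v^r|\le C$ for some constant $C$, or if $v^r\in L^\infty(0,T;L^{3,\infty})$.
\end{thm}

\begin{rem}
Theorem \ref{regular} contains the regularity theorem of \cite{LZ}. Its hypothesis is not directly comparable with the Besov conditions of \cite{SZ,CTZ}, which use a larger space but restrict $v^z$, or with the one-sided conditions of \cite{Pan17,ZZ,Z26}. A slightly supercritical version is given in Remark \ref{super}.
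\end{rem}

We mention some other related work. Criteria in terms of a modulus of continuity of $\Gamma$ were initiated by Chen, Fang and Zhang \cite{CFZ}; see Palasek \cite{Pal} for their history and the latest improvement. Liouville theorems for integrable $\Gamma$, or for solutions periodic in $z$, are proved in \cite{LZZ,LRZ}. Without symmetry, Wang and Zhang \cite{WZ} gave a continuation criterion involving $v_h\in L^\infty_tBMO^{-1}$, in which a critical bound on $v_3$ is assumed as well.

Section 2 contains the energy estimate in long boxes. In Section 3 we pass to the limit and prove Theorem \ref{main}. Theorems \ref{Liouville} and \ref{regular} are proved in Section 4.

\section{Local Energy Estimate}

In this section $v$ is a mild solution on $\R^3\times[-T,0]$, $T\ge3$, which is bounded together with its derivatives. We assume that for some $M,\Lambda\ge1$ and $\beta\in(0,1]$, and for all $t$ and all $\rho>0$,
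\begin{equation}\label{H}
\|v_h(\cdot,t)\|_{BMO^{-1}}\le M,\qquad
\|\eta_\rho*v_3(\cdot,t)\|_{L^\infty}\le\Lambda\max\{\rho^{-1},\rho^{-\beta}\}.
\end{equation}
Constants in $\lesssim$ may depend on $M$ and on Lebesgue exponents, but not on $\Lambda$, $T$ or $v$. For $R\ge1$, the solution
\begin{equation}\label{scale}
v^{(R)}(x,t)=Rv(Rx,R^2t)
\end{equation}
satisfies \eqref{H} with $\Lambda R^{1-\beta}$ and $T/R^2$ in place of $\Lambda$ and $T$.

Write $v_h=\dv\tilde A$, where the $2\times3$ matrix $\tilde A=\nabla\Delta^{-1}v_h$ has $BMO$ norm $\lesssim1$. Put $A=\tilde A-\eta*\tilde A$ and $g=\eta*v_h$. By the John-Nirenberg inequality, for all $m<\infty$ and $\epsilon>0$,
\begin{equation}\label{JN}
\sup_{x,t}\|A\|_{L^m(B(x,1))}\lesssim1,\qquad
\epsilon|\eta_\epsilon*v_h|+\epsilon^2|\nabla\eta_\epsilon*v_h|\lesssim1 .
\end{equation}
Since $v_h=\dv A+g$, for any smooth scalar $f$ we have
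\begin{equation}\label{prod}
v_hf=\dv(Af)-A\nabla f+gf .
\end{equation}

Let $\C=[-1,1]^2\times[-\Lambda,\Lambda]$. Fix a smooth $\chi:[-3,0]\to[0,1]$ with $\chi(-3)=0$ and $\chi=1$ on $[-2,0]$, and define
\[
\nm{f}_q=\sup_{x_0\in\R^3}\Big(\frac1\Lambda\int_{-3}^0\int_{x_0+\C}|f|^q\chi^2\,dx\,dt\Big)^{1/q}.
\]
These norms obey H\"older's inequality, and $\nm1_q\lesssim1$. They are invariant under spatial translations, so $\nm{k*f}_q\le\|k\|_{L^1}\nm f_q$. For $1<q<\infty$, Calder\'on-Zygmund operators with kernels supported in $B(0,2)$ are bounded in $\nm\cdot_q$. So is the maximal operator $\mathcal M$ over radii at most $1$. We set
\[
W=(U,V)=\Lambda^{-1}(v_h,v_3),\qquad d=1+\nm{\nabla W}_2<\infty .
\]

\begin{lem}\label{interp}
We have $\nm W_4^2\lesssim d$, $\nm U_4^2\lesssim d/\Lambda$, and
\begin{equation}\label{shift}
\nm{V(\cdot+he_z)-V}_2\lesssim(|h|/\Lambda)^{1/3}d^{2/3},\qquad h\in\R .
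\end{equation}
\end{lem}

\begin{proof}
For $0<\epsilon\le1$ we have $|W-\eta_\epsilon*W|\lesssim\epsilon\mathcal M(\nabla W)$, $|\eta_\epsilon*V|\le\epsilon^{-1}$ and $|\eta_\epsilon*U|\lesssim(\Lambda\epsilon)^{-1}$. Optimizing in $\epsilon$ at each point gives
\[
|V|^2+\Lambda|U|^2\lesssim1+\mathcal M(\nabla W),
\]
which implies the first two bounds. By incompressibility and \eqref{JN},
\begin{equation}\label{lip}
|\partial_3\eta_\epsilon*V|=\Lambda^{-1}|\dv_h\eta_\epsilon*v_h|\lesssim\Lambda^{-1}\epsilon^{-2}.
\end{equation}
Hence the left side of \eqref{shift} is $\lesssim\epsilon d+|h|\Lambda^{-1}\epsilon^{-2}$ for every $\epsilon>0$. Take $\epsilon^3=|h|/(\Lambda d)$.
\end{proof}

Next we split the pressure at the length $\Lambda$. By a smooth dyadic partition of unity, write $1/(4\pi|x|)=\sum_{k\in\mathbb Z}\Phi_k$, where $\Phi_k$ is supported in $2^{k-1}\le|x|\le2^{k+1}$ and $|\nabla^m\Phi_k|\lesssim2^{-(m+1)k}$. Put
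\[
P_k=\partial_i\partial_j\Phi_k*(W_iW_j)=\Phi_k*(\partial_iW_j\,\partial_jW_i),
\]
\[
P=\sum_{2^k\le\Lambda}P_k,\qquad G=\Lambda\sum_{2^k>\Lambda}\nabla P_k .
\]
As $v$ is mild, $\nabla p=\Lambda^2\nabla P+\Lambda G$. The two formulas for $P_k$ give
\begin{equation}\label{Pk}
\nm{P_k}_2+2^k\nm{\nabla P_k}_2\lesssim d,\qquad \nm{\nabla P_k}_1\lesssim2^kd^2 .
\end{equation}

\begin{lem}\label{pressure}
We have $\nm G_2\lesssim d$, $\nm{\nabla P}_{4/3}\lesssim d^{3/2}$ and $\nm P_{4/3}\lesssim d^{7/6}$. Moreover, for $k\in\mathbb Z$ and $\Lambda^{-1}\le\delta\le1$,
\begin{align}
2^k\nm{\nabla P_k}_{4/3}&\lesssim\big(\Lambda^{-1/2}+(2^k/\Lambda)^{1/3}\big)d^{7/6},\label{P1}\\
\nm{\textstyle\sum_{2^k\le\delta\Lambda}P_k}_{4/3}&\lesssim\big(\Lambda^{-1/2}\ln(2\Lambda)+\delta^{1/3}\big)d^{7/6}.\label{P2}
\end{align}
\end{lem}

\begin{proof}
The bounds for $G$ and for the part $k\ge1$ of $\nabla P$ follow from \eqref{Pk}. The sum $\sum_{k\le0}\partial_i\partial_j\Phi_k*$ is a Calder\'on-Zygmund operator with kernel supported in $B(0,2)$, and $\nm{\nabla(W\otimes W)}_{4/3}\lesssim d^{3/2}$. This proves the bound for $\nabla P$.

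If $(i,j)\ne(3,3)$, then $\nm{W_iW_j}_2\lesssim d\Lambda^{-1/2}$ by Lemma \ref{interp}. These terms give the first summands in \eqref{P1} and \eqref{P2}; in \eqref{P2} the indices $k\le0$ are again treated together. For the remaining term, note that $\partial_3^2\Phi_k$ has integral zero on each vertical line. Therefore
\[
\partial_3^2\Phi_k*V^2(x)=\int\partial_3^2\Phi_k(x')\big[V^2(x-x')-V^2(x-(x'_h,0))\big]dx' .
\]
By \eqref{shift} and $\nm V_4\lesssim d^{1/2}$, the norm $\nm\cdot_{4/3}$ of this function is $\lesssim(2^k/\Lambda)^{1/3}d^{7/6}$. The same holds with the kernel $2^k\nabla\partial_3^2\Phi_k$. This gives \eqref{P1} and, after summation, \eqref{P2}. The case $\delta=1$ is the bound for $P$.
\end{proof}

We can now prove the energy estimate.

\begin{lem}\label{energy}
We have $d\lesssim1$, and $\Lambda^{-1}\int_{x_0+\C}|W(\cdot,t)|^2dx\lesssim1$ for all $x_0\in\R^3$ and $-2\le t\le0$.
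\end{lem}

\begin{proof}
The density $E=|W|^2/2$ satisfies
\begin{equation}\label{LE}
\partial_tE+\dv\big(v(E+P)\big)+W\cdot G+|\nabla W|^2=\Delta E .
\end{equation}
Take $\phi\ge0$ supported in $x_0+2\C$ and equal to $1$ on $x_0+\C$, with $|\nabla_h\phi|+\Lambda|\partial_3\phi|+|\nabla^2\phi|\lesssim1$. Multiply \eqref{LE} by $\Lambda^{-1}\phi\chi^2$ and integrate up to time $t$.

The terms containing $\chi\chi'$ and $\Delta\phi$ are $\lesssim\nm W_4^2\lesssim d$ by the Cauchy-Schwarz inequality. The term containing $G$ is $\lesssim d^{3/2}$. Since $|v_3\partial_3\phi|\lesssim|V|$, the vertical flux is
\[
\lesssim\nm V_4\nm{E+P}_{4/3}\lesssim d^{5/3}.
\]
By \eqref{prod} and \eqref{JN}, the horizontal flux is
\[
\lesssim(1+\nm A_4)\big(\nm{E+P}_{4/3}+\nm{\nabla(E+P)}_{4/3}\big)\lesssim d^{3/2}.
\]
Taking the supremum over $x_0$ and $t$, we find that $d^2$ and the integral in the statement are both $\lesssim d^{5/3}$. Since $d$ is finite, the lemma follows.
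\end{proof}

The last lemma of this section is needed only for case (a) of Theorem \ref{Liouville}. It bounds $\omega^\theta=\partial_zv^r-\partial_rv^z$ away from the axis, in the spirit of \cite{BZ}.

\begin{lem}\label{vort}
Suppose in addition that $v$ is axially-symmetric and $|\Gamma|\le M$. If $r_0=r(x_0)\ge10$ and $-1\le t\le0$, then $\Lambda^{-1}\int_{x_0+\C}|\omega^\theta/\Lambda|^2dx\lesssim1$.
\end{lem}

\begin{proof}
The function $\xi=r_0\omega^\theta/(\Lambda r)$ solves
\[
\partial_t\xi+v\cdot\nabla\xi=\Delta\xi+\frac2r\partial_r\xi+\partial_3\Big(\frac{r_0\Gamma^2}{\Lambda r^4}\Big).
\]
Let $\phi$ be the cut-off of the previous proof, multiplied by a function of $t$ which vanishes for $t\le-2$ and equals $1$ on $[-1,0]$. On its support $r$ is comparable to $r_0$. All spatial integrals below are taken with respect to $\Lambda^{-1}dx$. Put
\[
X=\iint|\xi|^{8/3}\phi^8,\qquad Y=\iint|\nabla\xi|^2\phi^8 .
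\]
We test with $\xi\phi^8$, use \eqref{prod} for the horizontal flux, and apply Young's inequality. Since $\nm V_4\lesssim1$, we get
\[
\sup_t\int\xi^2\phi^8+Y\lesssim1+\iint(1+|A|^2+|V|)\xi^2\phi^6\lesssim1+X^{3/4}.
\]
In $X$, write one factor $\xi$ as $(r_0/r)e_\theta\cdot\nabla\times W$ and integrate by parts:
\[
X\lesssim\iint|W|\big(|\xi|^{2/3}|\nabla\xi|\phi^8+|\xi|^{5/3}\phi^7\big)\lesssim X^{1/4}Y^{1/2}+X^{5/8}.
\]
Hence $X\lesssim1+X^{5/8}$, so $X\lesssim1$.
\end{proof}

\section{Control of $v_3$ and H\"older Continuity of $\Gamma$}

Fix $M$ and $\beta$. Let $v_n$ be solutions as in Section 2, satisfying \eqref{H} with $\Lambda_n\to\infty$ and $T_n\to\infty$. We call the sequence \emph{admissible} if either $\beta>2/3$, or each $v_n$ is axially-symmetric about some vertical line with $|\Gamma|\le M$. For fixed $R\ge1$, the rescaling \eqref{scale} preserves admissibility once finitely many terms are discarded. The main step is the following.

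\begin{prop}\label{key}
For every admissible sequence, $(\eta*V_n)(0,0)\to0$.
\end{prop}

The proof takes three lemmas. We usually omit the index $n$.

\begin{lem}\label{nopressure}
Along an admissible sequence, $\nm P_{4/3}+\nm G_{4/3}+\nm{\nabla P}_{5/4}\to0$.
\end{lem}

\begin{proof}
Define a translation invariant norm by
\[
\av f^2=\sup_{x_0}\Lambda^{-3}\int_{-3}^0\int_{x_0+[-\Lambda,\Lambda]^3}|f|^2\chi^2\,dx\,dt .
\]
Then $\av f\lesssim\nm f_2$. We claim that $\av W\to0$.

Fix $R\ge2$ and apply Lemma \ref{energy} to $v^{(R)}$. At each $t\in[-3,0]$, the mean of $|W|^2$ over any box with half-sides $R,R,\Lambda R^{2-\beta}$ is $\lesssim R^{-2\beta}$. When $\Lambda\ge R$, a cube of side $2\Lambda$ is covered by such boxes of total volume $\lesssim\Lambda^3R^{2-\beta}$. So $\limsup\av W^2\lesssim R^{2-3\beta}$. This proves the claim if $\beta>2/3$.

In the symmetric case, Lemma \ref{vort} shows that the mean of $|\omega^\theta/\Lambda|^2$ over such a box is $\lesssim R^{-2-2\beta}$, provided its center has $r\ge10R$. The region $r\le20R$ contributes $\lesssim R^2/\Lambda^2$ to $\av{\omega^\theta/\Lambda}^2$, because $d\lesssim1$. Hence $\limsup\av{\omega^\theta/\Lambda}^2\lesssim R^{-3\beta}$ for every $R$, that is, $\av{\omega^\theta/\Lambda}\to0$. Now
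\[
\nabla_hV=\partial_3\big((U\cdot e_r)e_r\big)-\Lambda^{-1}\omega^\theta e_r,\qquad\partial_3V=-\dv_hU,
\]
and $\av U\to0$ by Lemma \ref{interp}. So $\av{\nabla\eta_\epsilon*V}\to0$ for each $\epsilon>0$. Comparing $V$ with $\eta_\epsilon*V$ and then with $\eta_\rho*\eta_\epsilon*V$, $\rho\ge1$, we obtain
\[
\av V\lesssim\epsilon+\rho\av{\nabla\eta_\epsilon*V}+\rho^{-\beta}.
\]
The claim follows on letting $n\to\infty$, and then $\epsilon\to0$ and $\rho\to\infty$.

Let $0<\delta\le1$ and $2^k>\delta\Lambda$. The pointwise bounds on $\Phi_k$ give
\[
\nm{P_k}_1+2^k\nm{\nabla P_k}_1\lesssim\delta^{-3}\av W^2 .
\]
By interpolation with \eqref{Pk}, $\nm{P_k}_{4/3}+2^k\nm{\nabla P_k}_{4/3}\lesssim\delta^{-3/2}\av W$. Taking $\delta=1$ gives $\nm G_{4/3}\to0$. Together with \eqref{P2} we also get $\limsup\nm P_{4/3}\lesssim\delta^{1/3}$ for every $\delta$, so $\nm P_{4/3}\to0$.

Finally, $\nm{\nabla P_k}_1\lesssim2^{-|k|}$ by \eqref{Pk}, and for fixed $k$ this norm tends to zero by \eqref{P1}. Thus $\nm{\nabla P}_1\to0$. Interpolation with $\nm{\nabla P}_{4/3}\lesssim1$ finishes the proof.
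\end{proof}

We now regard all functions as functions of
\[
y=(x_h,Z),\qquad Z=x_3/\Lambda,\qquad (y,t)\in\mathcal D=\R^3\times(-2,0).
\]
The symbols $\nabla$, $\dv$, $\Delta$ and $\eta_\epsilon*$ still refer to $x$, so that $\nabla=(\nabla_h,\Lambda^{-1}\partial_Z)$. The norm $\nm\cdot_q$ controls the $L^q$ norm on each unit cube in $y$, times $(-2,0)$. We have $\dv_hv_h+\partial_ZV=0$ and
\begin{gather}
\partial_tV+\dv_h(v_hV)+\partial_Z(V^2+P)+G_3=\Delta V,\label{Veq}\\
\partial_tE+\dv_h\big(v_h(E+P)\big)+\partial_Z\big(V(E+P)\big)+W\cdot G+|\nabla W|^2=\Delta E.\label{Eeq}
\end{gather}

By Lemmas \ref{interp} and \ref{energy}, $V$ is bounded in $L^4_\loc$, and in $L^2_tH^s_{\loc}(dy)$ for $s<1/3$. By \eqref{Veq} and \eqref{prod},
\begin{equation}\label{dt}
\partial_tV\ \text{ is bounded in }\ L^{4/3}\big(-2,0;W^{-2,4/3}_\loc(dy)\big).
\end{equation}
Using the Aubin-Lions lemma, we pass to a subsequence such that, locally in $y$,
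\[
V\to w\ \text{ in }L^q\ (q<4),\qquad A\nabla V\rightharpoonup\sigma\ \text{ in }L^{3/2},\qquad |\nabla W|^2\rightharpoonup\mu\ \text{ as measures on }\mathcal D.
\]
Here $w\in L^4_\loc$ and $\mu\ge|\nabla_hw|^2$. We may also assume that $g$ converges weakly$^*$ in $L^\infty$ to $\bar g$, and that the first two columns of $A$ converge weakly in every $L^m_\loc$, $m<\infty$, to a $2\times2$ matrix $\bar A$. Then $v_h\to u:=\dv_h\bar A+\bar g$ in distributions. In accordance with \eqref{prod}, define
\[
u\circ f=\dv_h(\bar Af)-\bar A\nabla_hf+\bar gf .
\]
Let $f^\epsilon$ denote the convolution of $f$, in $x_h$ only, with $\epsilon^{-2}\zeta(\cdot/\epsilon)$. In the variables $y$, the operator $\eta_\epsilon*$ tends to this convolution. So for $0<\epsilon\le1$,
\begin{equation}\label{limitbounds}
|w^\epsilon|\le\epsilon^{-1},\qquad|u^\epsilon|\lesssim\epsilon^{-1},\qquad
\partial_Zw^\epsilon=-\dv_hu^\epsilon,\qquad|\partial_Zw^\epsilon|\lesssim\epsilon^{-2}.
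\end{equation}

\begin{lem}\label{renorm}
The measure $\mu$ is a locally integrable function, and $\tau=\bar A\nabla_hw-\sigma$ satisfies $|\tau|^2\lesssim\mu$. For every $F\in C^2(\R)$ with $F''$ bounded,
\begin{equation}\label{ren}
\partial_tF(w)+\dv_h\big(u\circ F(w)+F'(w)\tau\big)+\partial_Z\big(wF(w)\big)+F''(w)\mu=\Delta_hF(w)
\end{equation}
in the sense of distributions on $\mathcal D$.
\end{lem}

\begin{proof}
\emph{Step 1. The limits of \eqref{Veq} and \eqref{Eeq}.}
By \eqref{prod} and the strong convergence of $V$ in $L^3_\loc$, we have in distributions
\[
v_hV\to J:=u\circ w+\tau,\qquad v_h\frac{V^2}2\to u\circ\frac{w^2}2+w\tau .
\]
Formula \eqref{prod} also gives $v_h|U|^2\to0$, because $\nm U_4\to0$, and $v_hP\to0$, by Lemma \ref{nopressure}. The same lemma removes the other pressure terms. Therefore
\begin{gather}
\partial_tw+\dv_hJ+\partial_Z(w^2)=\Delta_hw,\label{w1}\\
\partial_t\frac{w^2}2+\dv_h\Big(u\circ\frac{w^2}2+w\tau\Big)+\partial_Z\frac{w^3}2+\mu=\Delta_h\frac{w^2}2.\label{w2}
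\end{gather}

\emph{Step 2. Two commutators.}
Put $H_\epsilon=J^\epsilon-u^\epsilon w^\epsilon$ and $S_\epsilon=(w^2)^\epsilon-(w^\epsilon)^2$. The first is the distributional limit, as $n\to\infty$, of
\[
\eta_\epsilon*(v_hV)-(\eta_\epsilon*v_h)(\eta_\epsilon*V)
=\int v_h(x')\eta_\epsilon(x-x')\big[V(x')-\eta_\epsilon*V(x)\big]dx' .
\]
Insert $v_h=\dv(\tilde A-\tilde A_{B(x,\epsilon)})$, where the subscript denotes the mean, and integrate by parts. By the John-Nirenberg and Poincar\'e inequalities, the square of this expression is $\lesssim\epsilon^{-3}\int_{B(x,\epsilon)}|\nabla V|^2dx'$. Hence, for $0\le\psi\in C_c(\mathcal D)$,
\[
\iint|H_\epsilon|^2\psi\lesssim\iint\sup_{|h|\le\epsilon}\psi(y+h,t)\,d\mu .
\]
On the other hand, $u^\epsilon w^\epsilon=\dv_h(\bar A^\epsilon w^\epsilon)-\bar A^\epsilon\nabla_hw^\epsilon+\bar g^\epsilon w^\epsilon$ tends to $u\circ w$ as $\epsilon\to0$. It follows that
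\begin{equation}\label{Hlim}
H_\epsilon\rightharpoonup\tau\ \text{ in }L^2_\loc,\qquad|\tau|^2\lesssim\mu\ \text{ as measures}.
\end{equation}

As for $S_\epsilon$, it tends to zero in $L^2_\loc$ because $w\in L^4_\loc$. In terms of the difference quotients $D_h=\epsilon^{-1}\big(w(x_h-\epsilon h,Z,t)-w(x_h,Z,t)\big)$,
\[
\epsilon^{-2}S_\epsilon=\int\zeta(h)D_h^2\,dh-\Big(\int\zeta(h)D_h\,dh\Big)^2 .
\]
Since $D_h\to-h\cdot\nabla_hw$ in $L^2_\loc$, the functions $\epsilon^{-2}S_\epsilon$ converge strongly in $L^1_\loc$, and so do $F''(w^\epsilon)\epsilon^{-2}S_\epsilon$. The functions $\epsilon^2\partial_Zw^\epsilon$ are bounded by \eqref{limitbounds} and tend to zero in distributions. So they tend to zero weakly$^*$ in $L^\infty$, and
\begin{equation}\label{Slim}
F''(w^\epsilon)S_\epsilon\,\partial_Zw^\epsilon\to0\quad\text{in distributions}.
\end{equation}

\emph{Step 3. The chain rule.}
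Mollifying \eqref{w1} and using \eqref{limitbounds}, we find
\[
\partial_tw^\epsilon+u^\epsilon\cdot\nabla_hw^\epsilon+w^\epsilon\partial_Zw^\epsilon
=\Delta_hw^\epsilon-\dv_hH_\epsilon-\partial_ZS_\epsilon .
\]
Locally $w^\epsilon\in L^2_tH^1_y$ and $\partial_tw^\epsilon\in L^2_tH^{-1}_y$, so we may multiply by $F'(w^\epsilon)$. With $F$ and its derivatives evaluated at $w^\epsilon$, the result is
\begin{multline*}
\partial_tF+\dv_h(u^\epsilon F+F'H_\epsilon)+\partial_Z(w^\epsilon F+F'S_\epsilon)\\
+F''\big(|\nabla_hw^\epsilon|^2-H_\epsilon\cdot\nabla_hw^\epsilon-S_\epsilon\partial_Zw^\epsilon\big)=\Delta_hF .
\end{multline*}
Let $\epsilon\to0$. Then $w^\epsilon\to w$ in $L^4_\loc$ and $\nabla_hw^\epsilon\to\nabla_hw$ in $L^2_\loc$. Hence $F(w^\epsilon)$ and $\nabla_hF(w^\epsilon)$ converge in $L^{4/3}_\loc$, which gives $u^\epsilon F(w^\epsilon)\to u\circ F(w)$. Also $F''(w^\epsilon)\nabla_hw^\epsilon$ converges strongly in $L^2_\loc$. By \eqref{Hlim} and \eqref{Slim} we obtain \eqref{ren}, with $|\nabla_hw|^2-\tau\cdot\nabla_hw$ in place of $\mu$.

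Finally, take $F(s)=s^2/2$ in this identity and compare with \eqref{w2}. All the fluxes agree, so
\[
\mu=|\nabla_hw|^2-\tau\cdot\nabla_hw .
\]
This proves the lemma.
\end{proof}

Equation \eqref{ren} has no diffusion in $Z$. In the next lemma the first bound in \eqref{limitbounds} takes the place of the Sobolev inequality. Put $Q_s=[-s,s]^3\times(-s,0)$.

\begin{lem}\label{Moser}
For every $q<\infty$ we have $\|w\|_{L^q(Q_1)}\le C(q,M)$.
\end{lem}

\begin{proof}
We know that $\|w\|_{L^4(Q_2)}\lesssim1$. It suffices to show, for $q\ge3$ and $1\le s<s'\le2$, that a bound in $L^{q+1}(Q_{s'})$ implies a bound in $L^{q+2}(Q_s)$. In this proof constants may also depend on $s$, $s'$ and the assumed bound.

Let $F(0)=F'(0)=0$ and $F''(a)=\min\{|a|,k\}^{q-2}$. Then $0\le F(a)\le|a|^q$ and $F'(a)^2\le|a|^qF''(a)$. Let $\phi$ be a cut-off which equals $1$ on $Q_{(s+s')/2}$ and vanishes near the sides and the bottom of $Q_{s'}$. Test \eqref{ren} with $\phi^2$, multiplied by nonincreasing functions of $t$ that vanish near $t=0$ and increase to $1$. Their derivatives contribute with the favorable sign, and we get
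\[
\iint F''(w)\mu\phi^2\lesssim\iint_{Q_{s'}}(1+|\bar A|+|w|)F(w)+\iint|F'(w)|\big(|\bar A||\nabla_hw|+|\tau|\big)\phi .
\]
Use $|\nabla_hw|^2+|\tau|^2\lesssim\mu$ and Young's inequality, and let $k\to\infty$. For $f=|w|^{q/2-1}w$ this gives
\[
\iint|\nabla_hf|^2\phi^2\lesssim\iint_{Q_{s'}}(1+|\bar A|^2+|w|)|w|^q\lesssim1 ,
\]
where the last step uses H\"older's inequality and \eqref{JN}.

Let $\mathcal M_h$ be the maximal operator over horizontal discs of radius at most $\epsilon_0=(s'-s)/2$. We have $|w(y)-w(y')|\lesssim|f(y)-f(y')|^{2/q}$. By \eqref{limitbounds} and Jensen's inequality, almost everywhere in $Q_s$,
\[
|w|\le|w^\epsilon|+|w-w^\epsilon|\lesssim\epsilon^{-1}+\big(\epsilon\mathcal M_h(\nabla_hf)\big)^{2/q},\qquad0<\epsilon\le\epsilon_0 .
\]
Optimizing in $\epsilon$ yields $|w|^{q+2}\lesssim1+\mathcal M_h(\nabla_hf)^2$. The maximal theorem gives the required bound.
\end{proof}

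\noindent{\bf Proof of Proposition \ref{key}.}
It is enough to prove the assertion along a subsequence of an arbitrary subsequence. By a diagonal argument, we may assume that for each integer $R\ge1$ the admissible sequence $v_n^{(R)}$ has a limit $w_R$ as above, with $w_1=w$. From \eqref{scale},
\[
w_R(x_h,Z,t)=R^\beta w(Rx_h,R^{2-\beta}Z,R^2t),\qquad-2R^{-2}<t<0 .
\]
Lemma \ref{Moser}, applied to $w_R$, gives
\[
\int_{-1}^0\int_{[-R,R]^3}|w|^q\,dy\,dt\le C(q,M)^qR^{6-\beta-\beta q}.
\]
Taking $q>6/\beta$ and $R\to\infty$, we conclude that $w=0$ for $-1<t<0$.

Let $\psi\ge0$ be smooth, of integral one and supported in $|Z|\le\delta$. Put
\[
a_n(t)=\int\psi(Z)\,(\eta*V_n)\big|_{x=\Lambda_nZe_z}\,dZ .
\]
This is the pairing of $V_n(\cdot,t)$ with a test function that stays bounded in $C_c^\infty(\R^3_y)$. So $a_n\to0$ in $L^1(-1,0)$, and $a_n'$ is bounded in $L^{4/3}(-1,0)$ by \eqref{dt}. Hence $a_n(0)\to0$. By \eqref{lip}, $|a_n(0)-(\eta*V_n)(0,0)|\lesssim\delta$, and $\delta$ is arbitrary. \qed

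\medskip

To pass from the scaled energy to $\Gamma$ we use Theorem 1.1 of \cite{LZ} and the local maximum estimate in Section 2 of that paper, in the case $b=b_1$. They imply the following. Let $v$ be smooth and axially-symmetric on $\R^3\times(t_0-4L^2,t_0]$, and suppose that $R^{-1}\int_{B(x,R)}|v|^2\le E_*$ for all $x$, $R$ and $t$. Let $x_0$ be on the axis and put $\mathcal P_L=B(x_0,L)\times(t_0-L^2,t_0]$. Then, for $|x-x_0|\le L/2$,
\[
|\Gamma(x,t_0)|\le C\Big(\frac{|x-x_0|}L\Big)^\alpha\sup_{\mathcal P_L}|\Gamma|,\qquad
\sup_{\mathcal P_L}|\Gamma|^2\le\frac C{L^5}\iint_{\mathcal P_{2L}}\Gamma^2,
\]
where $C,\alpha>0$ depend only on $E_*$. Since $|\Gamma|\le2L|v|$ in $\mathcal P_{2L}$, the last integral is at most $32E_*L^5$. Consequently
\begin{equation}\label{holder}
|\Gamma(x,t_0)|\le C(E_*)\,(r/L)^\alpha\qquad\text{for }r\le L/2 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.}
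We may assume $M\ge1$ and $v_0\neq0$. By Proposition \ref{key} there are $\Lambda_*,T_*\ge3$, depending only on $M$, with the following property: if \eqref{H} holds on $[-T_*,0]$ with $\beta=1$ and $\Lambda\ge\Lambda_*$, then $|\eta*v_3(0,0)|\le\Lambda/2$.

We first observe that
\begin{equation}\label{large}
\frac1R\int_{B(x,R)}|v(\cdot,t)|^2\lesssim(1+N)^2\qquad\text{if }t\le T_*R^2 .
\end{equation}
Indeed, by the local theory $\|v(\cdot,t)\|_{L^\infty}\le2\|v_0\|_{L^\infty}$ for $t\le t_*=c\|v_0\|_{L^\infty}^{-2}$. For such $t$ the left side is $\lesssim\|v\|_{L^3}^2\lesssim N^{4/3}$. If $t>t_*$, then $R\gtrsim\|v_0\|_{L^\infty}^{-1}$, and the energy inequality gives the bound $\lesssim N^2$.

Fix $T'<T$ and let
\[
\Lambda=\max\Big\{\Lambda_*,\ \sup_{t\le T',\,R>0}R\|\eta_R*v_3(\cdot,t)\|_{L^\infty}\Big\},
\]
which is finite because $v\in L^\infty(0,T';L^3)$. If $t\le T_*R^2$, then $R|\eta_R*v_3(x,t)|\lesssim1+N$ by \eqref{large}. If $T_*R^2<t\le T'$, then $Rv(x+R\,\cdot,t+R^2\,\cdot)$ satisfies \eqref{H} on $[-T_*,0]$ with $\beta=1$, and so $R|\eta_R*v_3(x,t)|\le\Lambda/2$. It follows that $\Lambda\lesssim1+N$, independently of $T'$.

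Lemma \ref{energy}, applied to the same rescaled solution, gives
\[
\frac1R\int_{B(x,R)}|v(\cdot,t)|^2\lesssim\Lambda^3\qquad\text{if }T_*R^2<t\le T'.
\]
Together with \eqref{large} and \eqref{JN}, this proves \eqref{typeI}. The estimate for $\Gamma$ is \eqref{holder} with $L=\sqrt t/2$. \qed

\section{Applications to ancient solutions and to regularity}

\noindent{\bf Proof of Theorem \ref{Liouville}.}
In both cases $v_h\in L^\infty_tBMO^{-1}$; in case (a) this uses \eqref{Morrey}. Choose $M\ge1$ to bound this norm and, in case (a), also $|\Gamma|$.

We check first that $v$ is mild. Let $\mathbb P$ be the Leray projection. The distribution $\partial_tv-\Delta v+\mathbb P\dv(v\otimes v)$ is curl free and divergence free, and it is bounded after mollification in space and time. It is therefore independent of $x$. Its convolution with $\eta_\rho$ tends to zero as $\rho\to\infty$, because $\eta_\rho*v\to0$ uniformly and $|\eta_\rho*\mathbb P\dv(v\otimes v)|\le C/\rho$. So it vanishes, and $v$ is mild. All derivatives of $v$ are then bounded \cite[Section 4]{KNSS}, and by continuity our hypotheses hold at every time.

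Put $\lambda(\rho)=\rho\sup_t\|\eta_\rho*v_3(\cdot,t)\|_{L^\infty}$, so that $\lambda(\rho)\le C\rho^{1-\beta}$. We claim that $\lambda$ is bounded. Suppose not, and set
\[
m_n(\rho)=\max\{1,(\rho/n)^{1-\beta}\},\qquad\kappa_n=\sup_{\rho>0}\frac{\lambda(\rho)}{m_n(\rho)}.
\]
Each $\kappa_n$ is finite, and $\kappa_n\to\infty$. Choose $x_n,t_n,R_n$ with
\[
R_n|\eta_{R_n}*v_3(x_n,t_n)|\ge\Lambda_n/2,\qquad\text{where }\Lambda_n=\kappa_nm_n(R_n).
\]
We have $m_n(\rho R_n)\le m_n(R_n)\max\{1,\rho^{1-\beta}\}$. Hence the solutions
\[
v_n(x,t)=R_nv(x_n+R_nx,\,t_n+R_n^2t)
\]
satisfy \eqref{H} for all $t\le0$, with $\Lambda_n\ge\kappa_n\to\infty$. In both cases they form an admissible sequence. But $|\eta*V_n(0,0)|\ge1/2$, which contradicts Proposition \ref{key}. This proves the claim.

Thus every translate and rescaling of $v$ satisfies \eqref{H} with $\beta=1$ and one fixed $\Lambda$. By Lemma \ref{energy}, $R^{-1}\int_{B(x,R)}|v|^2\lesssim\Lambda^3$ for all $x$, $R$ and $t$. Letting $L\to\infty$ in \eqref{holder} gives $\Gamma\equiv0$. By Theorem 5.2 of \cite{KNSS}, a bounded, axially-symmetric ancient weak solution without swirl has the form $l(t)e_z$. The condition on $v^z$ forces $l=0$. \qed

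\medskip

\noindent{\bf Proof of Theorem \ref{regular}.}
For almost every $t_0\in(0,T)$ we have $v(\cdot,t_0)\in H^1$, and the energy inequality holds starting from $t_0$. By weak-strong uniqueness, $v$ then agrees with a smooth solution up to the maximal time $T_1$ of the latter. It suffices to exclude $T_1\le T$. After increasing $t_0$ slightly, $v$ is a strong solution on $[t_0,T_1)$.

By \cite{CKN}, $v$ is bounded on $[t_0,T_1)$ outside a large ball, and its singular set at time $T_1$ has zero length. This set is invariant under rotations, so it lies on the axis. Hence $v$ is bounded on $\{r\ge1\}\times[t_0,T_1)$. The maximum principle for \eqref{Gamma} in $\{0<r<1\}$ now shows that $\Gamma$ is bounded there up to time $T_1$. Therefore
\[
|v^\theta|\le C/r+|v|\,\mathbf 1_{\{r\ge1\}},
\]
and the last term is bounded in $L^2\cap L^\infty\subset L^3$. By \eqref{Morrey},
\begin{equation}\label{swirl}
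\sup_{t_0<t<T_1}\|v^\theta e_\theta(\cdot,t)\|_{BMO^{-1}}<\infty .
\end{equation}
Together with \eqref{rad}, this is the hypothesis of Theorem \ref{main}. So \eqref{typeI} holds on $(t_0,T_1)$.

Seregin \cite{S20} (see also \cite{CTZ}) proved that an axially-symmetric suitable weak solution is regular at a point $(x_0,T_1)$ of the axis whenever
\[
\limsup_{R\to0}\ \operatorname*{ess\,sup}_{T_1-R^2<t<T_1}\frac1R\int_{B(x_0,R)}|v(\cdot,t)|^2<\infty .
\]
Thus there is no singular point at time $T_1$, and $v$ is bounded on $\R^3\times[t_0,T_1)$. This contradicts the maximality of $T_1$. \qed

\begin{rem}\label{super}
Theorem 1.4 of \cite{CTZ} states that if a classical axially-symmetric solution blows up at time $T$, then $\|b(\cdot,t)\|_{\dot B^{-1}_{\infty,\infty}}/(\ln\ln s)^{1/48}$ is unbounded as $s=1/(T-t)\to\infty$. We may take $K$ in \eqref{typeI} nondecreasing. Choose a nondecreasing, unbounded function $\varphi$ with $K(\varphi(s)^2)\le(\ln\ln s)^{1/48}$ for large $s$. Then every such blow-up with finite energy satisfies
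\[
\limsup_{t\to T}\frac{\|v^re_r(\cdot,t)\|_{BMO^{-1}}}{\varphi\big(1/(T-t)\big)}=\infty .
\]
Indeed, \eqref{swirl} was proved without using \eqref{rad}. If the upper limit were finite, then for $t$ close to $T$ we could apply Theorem \ref{main} up to time $t$ with $M=\varphi(s)^2$, contradicting the quoted result. The function $\varphi$ is universal. It is not explicit, because $K$ was obtained by compactness.
\end{rem}

\end{document}
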